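\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Random $L^2$ data for NLS with derivative nonlinearity]{Almost sure well-posedness in $L^2$ for the nonlinear Schr\"odinger equation with derivative nonlinearity}
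\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35R60}

\begin{document}

\begin{abstract}
We study the equation $(i\partial_t+\Delta)u=\partial(\overline u^m)$ on $\R^d$ with Wiener randomized data, where $\partial$ is a spatial derivative of first order and $d+m\ge5$. We prove almost sure local well-posedness, and global well-posedness and scattering for small data, in $H^s(\R^d)$ for every $s\ge0$. The earlier result of Hirayama and Okamoto requires in particular $s>s_c-\frac12$, where $s_c=\frac d2-\frac1{m-1}$. The solution is the sum of the full Picard series. The range $s\ge0$ is optimal for this expansion: for every $s<0$ there are data in $H^s(\R^d)$ for which its term of degree $2m-1$ diverges almost surely.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\left\{
\begin{aligned}
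&(i\partial_t+\Delta)u=\partial(\overline u^m),\qquad (t,x)\in\R\times\R^d,\\
&u(0,\cdot)=\phi .
\end{aligned}
\right.
\end{equation}
The integer $m$ is at least $2$, and $\partial$ is a Fourier multiplier whose symbol $\sigma(\xi)$ is smooth for $\xi\ne0$ and positively homogeneous of degree one. This includes $\pm|\nabla|$ and all linear combinations of the $\partial/\partial x_j$. The scaling $u\mapsto\mu^{1/(m-1)}u(\mu^2t,\mu x)$ preserves the equation and the $\dot H^{s_c}$ norm of the data, where $s_c:=\frac d2-\frac1{m-1}$.

The deterministic theory is due to Gr\"unrock \cite{Gru} and Hirayama \cite{H14,H13}. For $d+m\ge4$ it gives local well-posedness in $H^s$ with $s>s_c$, and small data scattering with $s\ge s_c$. For $(d,m)=(1,2)$ it gives local well-posedness in $L^2$. We treat the remaining range $d+m\ge5$, which is equivalent to $s_c>0$.

We use the Wiener randomization of \cite{BOP1,BOP2}. Fix a smooth $\psi$ supported in $[-1,1]^d$ with $\sum_{n\in\Z^d}\psi(\cdot-n)=1$, and write $\Box_n:=\psi(D-n)$. Let $\{g_n\}_{n\in\Z^d}$ be complex random variables on $(\Omega,\mathcal F,\PP)$. We suppose that their real and imaginary parts form an independent family, and that each member $g$ of this family has mean zero and satisfies $\mathbb E e^{yg}\le e^{cy^2}$ for all $y\in\R$, with one constant $c$. Put
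\[
\phi^\omega:=\sum_{n\in\Z^d}g_n(\omega)\Box_n\phi .
\]
Hirayama and Okamoto \cite{HO} proved almost sure local well-posedness and small data scattering for \eqref{NLS} when
\begin{equation}\label{old}
s>\max\Big(\frac{d-1}{d}s_c,\ \frac{s_c}2,\ s_c-\frac d{2(d+1)}\Big).
\end{equation}
We know of no later improvement for this equation. For the cubic equation without derivative, the result of \cite{BOP2} was improved by expansions of finite order in \cite{BOP3}, and then by Casteras, F\"oldes and Uraltsev \cite{CFU}, who reach $s>\max(\frac{d-3}4,\frac{d-4}2)$ for $d\ge3$. These thresholds, like \eqref{old}, stay within a bounded distance of the scaling exponent. For energy subcritical powers, Pocovnicu and Wang \cite{PW} built local solutions in $L^p$-based spaces from randomized $L^2$ data. Shen, Soffer and Wu \cite{SSW} reach arbitrary regularity for energy critical equations, but with a finer randomization.

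Let $S(t):=e^{it\Delta}$ and $\Gamma[f](t):=\int_0^tS(t-t')f(t')\,dt'$. The terms $z_j=z_j[\phi^\omega]$ of the Picard series are
\begin{equation}\label{Picard}
z_1:=S(t)\phi^\omega,\qquad z_j:=-i\sum_{j_1+\dots+j_m=j}\Gamma\big[\partial(\overline{z_{j_1}\cdots z_{j_m}})\big]\quad(j\ge2).
\end{equation}
We set $r:=(m-1)(d+2)$, so that the norm of $L^r(\R^{1+d})$ is scale invariant.

\begin{thm}\label{thm:LWP}
Let $d\ge1$, $m\ge2$, $d+m\ge5$, $s\ge0$ and $\phi\in H^s(\R^d)$. For almost every $\omega$ there is $T_\omega>0$ such that \eqref{NLS} with data $\phi^\omega$ has a unique solution
\[
u\in C((-T_\omega,T_\omega);H^s(\R^d))\cap L^r((-T_\omega,T_\omega)\times\R^d).
\]
The series $\sum_jz_j$ converges absolutely to $u$ in this space. There are $C,c,\gamma>0$, independent of $\phi$, such that for $0<T\le1$ one can take $T_\omega=T$ outside a set of probability at most $C\exp(-cT^{-\gamma}\norm{\phi}_{L^2}^{-2})$.
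\end{thm}

For small data the series converges globally in time.

\begin{thm}\label{thm:GWP}
Under the same assumptions, for almost every $\omega$ there is $\eps(\omega)>0$ with the following property. If $0<\eps\le\eps(\omega)$, then $u=\sum_j\eps^jz_j$ is the unique solution in $C(\R;H^s(\R^d))\cap L^r(\R^{1+d})$ with data $\eps\phi^\omega$, and there are $\phi_\pm\in H^s(\R^d)$ such that
\[
\norm{u(t)-S(t)\phi_\pm}_{H^s}\to0\qquad(t\to\pm\infty).
\]
One can take $\eps(\omega)=1$ outside a set of probability at most $C\exp(-c\norm{\phi}_{L^2}^{-2})$.
\end{thm}

\begin{rmk}
Only the $L^2$ norm of $\phi$ enters the probabilities, and uniqueness does not refer to a decomposition of $u$. The solutions of \cite{HO} lie in $L^r_{t,x}$ by the Strichartz and Sobolev inequalities, so they agree with ours. In the range \eqref{old}, \cite{HO} also gives $u-z_1\in C_tH^{s_c}$. We do not assert this smoothing for smaller $s$.
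\end{rmk}

The next theorem shows that the expansion cannot go below $L^2$. Here $P_{\le N}$ is the usual smooth cutoff to $|\xi|\lesssim N$. The condition on $\sigma$ holds for $\pm|\nabla|$ and for every nonzero linear combination of the $\partial/\partial x_j$.

\begin{thm}\label{thm:sharp}
Let $d,m$ be as above and $\sigma(\xi)\sigma(-\xi)\not\equiv0$, and let the $g_n$ be standard complex Gaussians. For every $s<0$ there is $\phi\in H^s(\R^d)$ such that, almost surely,
\[
\limsup_{N\to\infty}\norm{z_{2m-1}[P_{\le N}\phi^\omega](t)}_{H^s}=\infty\qquad\text{for all }0<t\le1.
\]
\end{thm}

This is a mild form of ill-posedness, comparable to those discussed in \cite{OT}. It does not exclude solutions below $L^2$ that are constructed by other means.

We explain the proof of the first two theorems. Instead of placing a remainder in $H^{s_c}$, we estimate every tree in the expansion \eqref{Picard}. We use a space $E$ at the level of $L^2$, a scale invariant space $X$ built on $L^r$, and a space $Y$ with $\ell^1$ summation over unit frequency cubes. The cubes are grouped into levels by the size of $\Box_n\phi$, not by $|n|$, which allows $s=0$. Moment estimates alone lose a factorial in the size of the tree. We therefore use them only for the leaves above a suitable level, conditionally on the others. If there is no suitable level, a deterministic estimate recovers the $Y$ norm from the $E$ norm with a negligible loss.

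Several ingredients have precedents. Non-resonance is used to recover the derivative in \cite{Gru,H14,H13,HO}. Conditioning on the low modes is central in the work of Bringmann \cite{Bri} and of Deng, Nahmod and Yue \cite{DNY}. Lemma \ref{lem:det} is a version for trees of Brandenburg's trick in Banach algebras (see \cite{GK}). One-sided product estimates related to Lemma \ref{lem:Leib} are used for the Benjamin--Ono equation \cite{MR}.

Section \ref{S:prob} contains the moment estimates. Section \ref{S:fs} introduces the function spaces and proves the deterministic estimates. In Section \ref{S:nonlin} we bound the terms $z_j$. The theorems are proved in Section \ref{S:proof}, which ends with a remark on power nonlinearities.

Throughout, we put
\[
p:=\frac{2(d+2)}d,\qquad \rho:=\frac rm .
\]
The assumption $s_c>0$ gives $p<2m<r$, hence $2<\rho<r$ and $r>4$. We write $\norm{\cdot}_b$ for the norm of $L^b(\R^{1+d})$. Constants never depend on $\phi$ or $T$.

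\section{Probabilistic lemmas}\label{S:prob}

\begin{lem}[\cite{BT}]\label{lem:BT}
For $2\le q<\infty$ we have $\norm{\sum_nc_ng_n}_{L^q(\Omega)}\lesssim\sqrt q\norm{c}_{\ell^2}$.
\end{lem}

Together with Minkowski's inequality, this gives for $2\le b\le q$
\begin{equation}\label{Kh}
\Big\|\sum_ng_nF_n\Big\|_{L^q(\Omega;L^b)}\lesssim\sqrt q\,\Big\|\Big(\sum_n|F_n|^2\Big)^{1/2}\Big\|_b\le\sqrt q\Big(\sum_n\norm{F_n}_b^2\Big)^{1/2}.
\end{equation}
The same holds for $\overline{g_n}$. We need a multilinear version. If $\pi$ is a partition of $\{1,\dots,i\}$, then $\sum^\pi$ denotes the sum over those $\bn=(n_1,\dots,n_i)\in(\Z^d)^i$ which are constant on each block $B\in\pi$. The value on $B$ is written $n_B$.

\begin{lem}\label{lem:chaos}
Let $F$ be a finitely supported map from $(\Z^d)^i$ to $\mathcal B:=L^r\times L^\rho$. Let $a_n\ge0$ and $\sum a_n^2\le1$. For each $l$, let $g^{(l)}$ be one of the sequences $g,\overline g$. Then for $q\ge r$
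\begin{multline*}
\Big\|\sum_{\bn}F(\bn)\prod_{l=1}^ia_{n_l}g^{(l)}_{n_l}\Big\|_{L^q(\Omega;\mathcal B)}\\
\le(Ci^3\sqrt q)^i\max_\pi\Big(\sum\nolimits^\pi\norm{F(\bn)}_{\mathcal B}^2\prod_{B\in\pi}a_{n_B}^{2\max(1,|B|-1)}\Big)^{1/2}.
\end{multline*}
\end{lem}

\begin{proof}
Split the sum according to the partition $\pi$ defined by the coincidences among the $n_l$. There are at most $i^i$ partitions. We decouple by the standard colouring argument. Give each $n\in\Z^d$ an independent uniformly distributed colour in $\pi$. The probability that $n_B$ has colour $B$ for all $B$ is $|\pi|^{-|\pi|}$ if the $n_B$ are distinct, and zero otherwise. Thus, at the cost of another factor $i^i$, we may assume that the $n_B$ range over disjoint sets. Different blocks then involve independent variables.

For the blocks with $|B|\ge2$, use the triangle inequality and the bound $\norm{|g_n|^{|B|}}_{L^q(\Omega)}\le(C\sqrt{qi})^{|B|}$. For the other blocks, apply \eqref{Kh} successively. Finally, apply the Cauchy--Schwarz inequality in each $n_B$ with $|B|\ge2$, writing $a_n^{|B|}=a_n\cdot a_n^{|B|-1}$.
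\end{proof}

\section{Function spaces and their properties}\label{S:fs}

\subsection{Definition of the spaces}

Let $V$ be the space of right continuous $u:\R\to L^2(\R^d)$ for which
\[
\norm u_V:=\sup_t\norm{u(t)}_{L^2}+\sup_{t_0<\dots<t_K}\Big(\sum_k\norm{S(-t_k)u(t_k)-S(-t_{k-1})u(t_{k-1})}_{L^2}^2\Big)^{1/2}
\]
is finite. This is the space $V^2_\Delta$. Let $Q_{\le M}$ be a smooth cutoff to $|\tau+|\xi|^2|\lesssim M$, and $Q_{>M}:=1-Q_{\le M}$. We use the following facts from \cite[\S2]{HHK}.

First, let $1\le b<b_1<\infty$. If $S(-t)u(t)$ is right continuous, bounded and of bounded $b$-variation, then $u$ is a free solution plus an $\ell^1$ combination of \emph{$U^{b_1}$-atoms}, with the corresponding bound on the coefficients. Such an atom is a finite sum $\sum_k1_{J_k}S(t)f_k$ with disjoint intervals $J_k$ and $\sum\norm{f_k}_{L^2}^{b_1}\le1$. In particular, the Strichartz estimate gives $\norm u_p\lesssim\norm u_V$. Second, $Q_{\le M}$ and multiplication by the indicator of an interval $[t_1,t_2)$ are uniformly bounded on $V$, and
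\begin{equation}\label{modV}
\norm{Q_{>M}u}_2\lesssim M^{-1/2}\norm u_V .
\end{equation}

We say that $u$ is \emph{localized at} $n\in\Z^d$ if its spatial Fourier support lies in $n+[-m,m]^d$. By Bernstein's inequality, such a function satisfies $\norm u_b\lesssim\norm u_V$ for $p\le b\le\infty$.

\begin{lem}\label{lem:bil}
There is $\beta>0$ such that, if $u_l\in V$ is localized at $n_l$, then
\begin{align*}
\norm{u_1u_2}_{r/2}&\lesssim\lr{n_1-n_2}^{-\beta}\norm{u_1}_V\norm{u_2}_V,\\
\norm{u_1\cdots u_m}_2+\norm{u_1\cdots u_m}_\rho&\lesssim\lr{\diam\{n_1,\dots,n_m\}}^{-\beta}\prod_l\norm{u_l}_V .
\end{align*}
\end{lem}

\begin{proof}
Let $|n_1-n_2|\gg1$. For free solutions, the bilinear Strichartz estimate \cite{Bou} and a Galilean transformation bound $\norm{u_1u_2}_2$ with the factor $|n_1-n_2|^{-1/2}$. Hence $\norm{u_1u_2}_3$ is bounded with the factor $|n_1-n_2|^{-1/3}$. This extends to $U^3$-atoms, and so to $V$. Interpolating with the bounds in $L^{p/2}$ and $L^\infty$, we get a negative power of $\lr{n_1-n_2}$ in each $L^b$ with $p/2<b<\infty$. Take $b=m$ and $b=r/2$, and put the other factors in $L^{2m}$ and $L^r$, respectively.
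\end{proof}

Let $\Lambda$ be the multiplier in time with symbol $\max(\tau,0)^{1/2}$. It is defined by duality on $L^b$ for $1<b<\infty$. It annihilates free solutions, since these have frequencies $\tau=-|\xi|^2$.

\begin{dfn}
The spaces $E\subset V$, $X\subset L^r$ and $Y\subset E\cap X$ are defined by the norms
\begin{gather*}
\norm u_E:=\Big(\sum_n\norm{\Box_nu}_V^2\Big)^{1/2}+\norm{\Lambda u}_2,\qquad
\norm u_X:=\norm u_r+\norm{\Lambda u}_\rho,\\
\norm u_Y:=\sum_n\big(\norm{\Box_nu}_E+\norm{\Box_nu}_X\big).
\end{gather*}
\end{dfn}

We have $\norm u_V\lesssim\norm u_E\le\norm u_Y$, $\norm u_X\le\norm u_Y$ and $\norm u_E^2\sim\sum_n\norm{\Box_nu}_E^2$. If $u$ is localized at some $n$, then
\begin{equation}\label{Yloc}
\norm u_Y\lesssim\norm u_V+\norm{\Lambda u}_2+\norm{\Lambda u}_\rho .
\end{equation}

\subsection{Product and linear estimates}

\begin{lem}\label{lem:Leib}
Let $u_l\in L^{q_l}$ with $\sum_l1/q_l<1$. Suppose that $1/b=1/b_i+\sum_{l\ne i}1/q_l$ for $1\le i\le m$, and that all exponents lie in $(1,\infty)$. Then
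\[
\norm{\Lambda(u_1\cdots u_m)}_b\lesssim\sum_i\norm{\Lambda u_i}_{b_i}\prod_{l\ne i}\norm{u_l}_{q_l}.
\]
\end{lem}

\begin{proof}
Let $\Delta_M$, $M\in2^\Z$, be Littlewood--Paley multipliers supported in $M/2\le\tau\le2M$ whose sum is the projection $P_+$ to $\tau>0$. Then $\norm{\Lambda u}_b\sim\norm{(\sum M|\Delta_Mu|^2)^{1/2}}_b$. Put $u^M:=\sum_{M'\ge M/(8m)}\Delta_{M'}u$. The time frequencies of $u-u^M$ satisfy $\tau\le M/(4m)$, so $\Delta_M\prod_l(u_l-u_l^M)=0$. Moreover,
\[
\Big|\prod_lu_l-\prod_l(u_l-u_l^M)\Big|\le\sum_i|u_i^M|\prod_{l\ne i}u_l^*,\qquad u^*:=|u|+\sup_M|u^M| .
\]
The function $u^*$ is dominated by $|u|$ and the maximal function in time of $P_+u$, so $\norm{u_l^*}_{q_l}\lesssim\norm{u_l}_{q_l}$. By the Fefferman--Stein maximal inequality,
\[
\norm{\Lambda(u_1\cdots u_m)}_b\lesssim\sum_i\Big\|\Big(\sum_MM|u_i^M|^2\Big)^{1/2}\prod_{l\ne i}u_l^*\Big\|_b .
\]
Young's inequality gives $\sum M|u^M|^2\lesssim\sum M|\Delta_Mu|^2$, and H\"older's inequality finishes the proof.
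\end{proof}

From now on $0<T\le\infty$, $I:=[-T,T)\cap\R$ and $\lambda:=\min(1,T^{1/\rho})$.

\begin{lem}\label{lem:lin}
{\rm(i)} If $u\in L^p$ and $(i\partial_t+\Delta)u=\partial G$, then $\norm{\Lambda u}_b\lesssim\norm G_b$ for $1<b<\infty$.

{\rm(ii)} If $F\in L^2$ and $\Lambda F\in L^{p'}$, then $w:=\Gamma[1_I\partial\overline F]$ belongs to $C(\R;L^2)$, and
\[
\norm w_E\lesssim\norm F_2+\norm{\Lambda F}_{p'} .
\]
\end{lem}

\begin{proof}
(i) The function $\Lambda u$ is obtained from $G$ by the multiplier $-1_{\tau>0}\tau^{1/2}\sigma(\xi)/(\tau+|\xi|^2)$. The Marcinkiewicz multiplier theorem applies to it.

(ii) Let $\chi\in C_0^\infty((1/4,4))$ equal $1$ on $[1/2,2]$, and let $\Pi$ have the symbol $\chi(-\tau/|\xi|^2)$. Write $\partial\overline F=G_1+G_2$ with $G_1:=\partial\Pi\overline F$. The function $G_1$ is obtained from $\overline{\Lambda F}$ by the Marcinkiewicz multiplier $\sigma(\xi)|\tau|^{-1/2}\chi(-\tau/|\xi|^2)$, so $\norm{G_1}_{p'}\lesssim\norm{\Lambda F}_{p'}$. By the dual Strichartz estimate, $S(-t)\Gamma[1_IG_1]$ is continuous and has $p'$-variation $\lesssim\norm{G_1}_{p'}$. Since $p'<2$, it suffices to note that $\sum_n\norm{\Box_nv}_V^2\lesssim1$ for every $U^2$-atom $v$.

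For $G_2$, let $h(t,\xi)$ be the spatial Fourier transform of $S(-t)(1-\Pi)\overline F$. Its time frequencies have modulus at least $|\xi|^2/2$. Hence $h=\partial_tk$ with $\norm{k(\cdot,\xi)}_{L^2_t}\lesssim|\xi|^{-2}\norm{h(\cdot,\xi)}_{L^2_t}$. For every bounded interval $J$,
\[
|\xi|^2\Big|\int_Jh\,dt\Big|^2\lesssim\int_J\big(|\xi|^4|k|^2+|h|^2\big)\,dt .
\]
This follows from the Cauchy--Schwarz inequality if $|J|\le|\xi|^{-2}$. Otherwise it follows from $\sup_J|k|^2\lesssim|J|^{-1}\int_J|k|^2+\int_J|kh|$. The right side is additive in $J$, and its integral over all $t$ and $\xi$ is $\lesssim\norm F_2^2$. This gives continuity and $\sum_n\norm{\Box_n\Gamma[1_IG_2]}_V^2\lesssim\norm F_2^2$. Finally, $\norm{\Lambda w}_2\lesssim\norm F_2$ by (i).
\end{proof}

\subsection{Multilinear estimates}

The operator
\[
\I(u_1,\dots,u_m):=-i\Gamma\big[1_I\partial(\overline{u_1\cdots u_m})\big]
\]
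is symmetric and conjugate linear in each argument. We have
\[
\frac12=\frac1p+\frac{m-1}r,\qquad \frac1{p'}=\frac12+\frac{m-1}r=\frac1p+\frac1\rho+\frac{m-2}r .
\]
Therefore Lemmas \ref{lem:Leib} and \ref{lem:lin} give
\begin{equation}\label{tame}
\norm{\I(u_1,\dots,u_m)}_E\lesssim\big(\norm{u_1}_p+\norm{\Lambda u_1}_2\big)\prod_{l\ge2}\norm{u_l}_X\lesssim\norm{u_1}_E\prod_{l\ge2}\norm{u_l}_X .
\end{equation}
On unit cubes we have a decaying kernel, namely
\[
K(n,n'):=\lr{n-n'}^{-\beta}+\lr{n+mn'}^{-\beta}+\lr{mn+n'}^{-\beta}.
\]

\begin{lem}\label{lem:cube}
If $u_l\in E$ has spatial Fourier support in $n_l+[-1,1]^d$, then
\[
\norm{\I(u_1,\dots,u_m)}_Y\lesssim\min\big(K(n_1,n_2),\lambda\big)\prod_l\norm{u_l}_E .
\]
\end{lem}

\begin{proof}
Let $\norm{u_l}_E=1$ and $F:=u_1\cdots u_m$. The function $w:=\I(u_1,\dots,u_m)$ is localized at $n_0:=-\sum_{l\ge1}n_l$. Lemma \ref{lem:Leib} with $q_l=r$ and $b_i=2$, and Lemma \ref{lem:lin}, give $\norm w_E\lesssim1$. By Lemmas \ref{lem:lin}(i) and \ref{lem:bil} and Bernstein's inequality,
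\[
\norm{\Lambda w}_b\lesssim\norm{1_IF}_b\lesssim\min(K(n_1,n_2),\lambda)\qquad(b=2,\rho).
\]
By \eqref{Yloc} it remains to bound $\norm w_V$. Put $N:=\max_{0\le l\le m}|n_l|$. If $N\lesssim1$, then $K(n_1,n_2)\sim1$, and also $\norm w_V\lesssim\norm{1_I\partial\overline F}_{L^1_tL^2_x}\lesssim T$. This settles that case.

Let $N\gg1$. By duality it suffices to bound $\iint\prod_{l=0}^m1_Iu_l$, where $u_0=\partial^*v$ and $v$ is a $U^2$-atom with bounded time support, localized at $n_0$. Thus $\norm{u_0}_V\lesssim N$. If $\sum\tau_l=0$, then $\sum(\tau_l+|\xi_l|^2)=\sum|\xi_l|^2\gtrsim N^2$ on the supports. So the integral vanishes if $Q_{\le M}$, with $M=cN^2$, is applied to every factor. It is therefore bounded by
\[
\sum_{i=0}^m\norm{Q_{>M}(1_Iu_i)}_2\Big\|\prod_{l\ne i}u_l'\Big\|_2,\qquad u_l'\in\{1_Iu_l,\,Q_{\le M}(1_Iu_l)\}.
\]
Let $d_i:=\diam\{n_l:0\le l\le m,\ l\ne i\}$. By \eqref{modV} and Lemma \ref{lem:bil}, the $i$-th term is $\lesssim\lr{d_i}^{-\beta}$. It is also $\lesssim T^{1/2}$, as we see by putting one factor $u_l'$ in $L^2$ and the rest in $L^\infty$. If $i\ne1,2$, then $|n_1-n_2|\le d_i$. Since $\sum_{l=0}^m n_l=0$, we also have $|n_1+mn_2|\le md_1$ and $|mn_1+n_2|\le md_2$. Hence $\lr{d_i}^{-\beta}\lesssim K(n_1,n_2)$ for all $i$.
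\end{proof}

Fix $p_1:=\max(r,2d/\beta)$ and $\eta:=1/(mp_1)$. Then $\sup_{n'}\norm{K(\cdot,n')}_{\ell^{p_1}}<\infty$.

\begin{prop}\label{prop:multi}
We have
\begin{align}
\norm{\I(u_1,\dots,u_m)}_Y&\lesssim\lambda\prod_l\norm{u_l}_Y,\label{YY}\\
\norm{\I(u_1,\dots,u_m)}_E&\lesssim\lambda\norm{u_1}_E\prod_{l\ge2}\norm{u_l}_Y,\label{EY}\\
\norm{\I(u_1,\dots,u_m)}_Y&\lesssim\sum_nb_n\norm{\Box_nu_1}_E\prod_{l\ge3}\norm{u_l}_Y,\label{wt}\\
\norm{\I(u_1,\dots,u_m)}_Y&\lesssim\prod_l\norm{u_l}_E^{\eta}\norm{u_l}_Y^{1-\eta}.\label{int}
\end{align}
In \eqref{wt}, the sequence $b$ depends only on $u_2$, and $\norm b_{\ell^{p_1}}\lesssim\norm{u_2}_Y$.
\end{prop}

\begin{proof}
Decompose each $u_l$ by the $\Box_n$ and apply Lemma \ref{lem:cube}. This gives \eqref{YY}, and also \eqref{wt} with $b_n=\sum_{n'}K(n,n')\norm{\Box_{n'}u_2}_E$. For \eqref{EY}, fix $n_2,\dots,n_m$ and sum in $n_1$ by almost orthogonality. H\"older's inequality in \eqref{wt} gives the bound $\norm{u_1}_E^{1/p_1}\norm{u_1}_Y^{1-1/p_1}\prod_{l\ge2}\norm{u_l}_Y$. The geometric mean of the $m$ symmetric versions of this bound is \eqref{int}.
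\end{proof}

Two more norms are used to sum the series. Put $\vartheta:=\eta/64$ and
\[
\norm u_W:=\inf\Big\{\sum_k\norm{u^{(k)}}_X^{1-\vartheta}\norm{u^{(k)}}_Y^{\vartheta}:\ u=\sum_ku^{(k)}\text{ in }X,\ u^{(k)}\in Y\Big\}\ge\norm u_X .
\]
Let $E^0:=E$. For $s>0$, with $P_{>N}:=1-P_{\le N}$, let
\[
\norm u_{E^s}^2:=\norm u_E^2+\sum_{N\in2^{\N}}N^{2s}\norm{P_{>N}u}_E^2 .
\]
Then $\norm{S(t)f}_{E^s}\lesssim\norm f_{H^s}$. If $u\in E^s$, then $S(-t)u(t)$ is bounded and has bounded $2$-variation in $H^s$.

\begin{cor}\label{cor:Es}
For $s\ge0$ we have
\[
\norm{\I(u_1,\dots,u_m)}_{E^s}\le C_s\lambda^\vartheta\sum_i\norm{u_i}_{E^s}\prod_{l\ne i}\norm{u_l}_W .
\]
For $s=0$, any one term of the sum suffices.
\end{cor}

\begin{proof}
The case $s=0$ follows from a geometric mean of \eqref{tame} and \eqref{EY}. For $s>0$, note that $P_{>N}\I(P_{\le cN}u_1,\dots,P_{\le cN}u_m)=0$ for a small dyadic $c$, and that $P_{\le N}$ is uniformly bounded on $E$ and $W$. Hence
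\[
\norm{P_{>N}\I(u_1,\dots,u_m)}_E\lesssim\lambda^\vartheta\sum_i\norm{P_{>cN}u_i}_E\prod_{l\ne i}\norm{u_l}_W .
\]
Multiply by $N^s$ and take the $\ell^2$ norm in $N$.
\end{proof}

\section{Probabilistic nonlinear estimates}\label{S:nonlin}

In this section $z_j$ is defined by \eqref{Picard} with the factor $1_I$ inserted, that is, $z_j=\sum\I(z_{j_1},\dots,z_{j_m})$. This does not change $z_j$ on $I$. Our goal is the following bound.

\begin{prop}\label{prop:main}
Let $\phi\in L^2(\R^d)$, $R>0$ and $0<T\le\infty$. Outside a set of probability at most $C\exp(-cR^2\norm\phi_{L^2}^{-2})$, all the $z_j$ belong to $E$ and
\[
\norm{z_j}_W\le R^j\lambda^{\vartheta(j-1)/(m-1)}\qquad(j\ge1).
\]
\end{prop}

Put $a_n:=\norm{S(t)\Box_n\phi}_Y\lesssim\norm{\Box_n\phi}_{L^2}$. The statement is homogeneous in $(\phi,R)$. So we may assume that $\norm\phi_{L^2}$ is a fixed small constant for which $\sum a_n^2\le1/4$. We may also assume that $R$ is large. For $a_n\ne0$ let $e_n:=a_n^{-1}S(t)\Box_n\phi$. For $k\ge1$ let
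\[
A_k:=\{n:2^{-k-1}<a_n\le2^{-k}\},\qquad\zeta_k:=R^{-1}\sum_{n\in A_k}g_na_ne_n .
\]
Then $\#A_k\le4^k$ and $\sum_{A_k}a_n\le2^k$. H\"older's inequality gives, for any sequence $c$,
\begin{equation}\label{gain}
\sum_{n\in A_k}a_n^2|c_n|^2\le2^{-4k/p_1}\norm c_{\ell^{p_1}}^2 .
\end{equation}

Choose $C_0\ge1$ so that $\I':=C_0^{-1}\I$ satisfies \eqref{YY}, \eqref{int} and the bound by $\norm{u_1}_E\prod_{l\ge2}\norm{u_l}_X$ in \eqref{tame} with constant $1$.

A \emph{tree} $\T$ is a finite ordered rooted tree in which every internal vertex has $m$ children and every leaf $l$ has a \emph{level} $k_l\ge1$. A \emph{subtree} consists of a vertex and all its descendants. We define $\Phi_\T\in Y$ by placing $\zeta_{k_l}$ at the leaf $l$ and applying $\I'$ at each internal vertex. Fix $\nu>1$ with $(1-\eta/2)m^{1-1/\nu}\le1$, and put
\[
\kappa(\T):=\sum_lk_l,\qquad|\T|_\nu:=\Big(\sum_lk_l^\nu\Big)^{1/\nu}.
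\]
There are at most $C^\kappa$ trees with $\kappa(\T)=\kappa$. We call $\T$ \emph{$\theta$-good} if $\norm{\Phi_\T}_X\le2^{-\theta\kappa(\T)}$. We shall show that, with high probability, all trees are $\frac\eta8$-good.

\subsection{Two deterministic lemmas}

In the first lemma we also allow leaves of level $0$, and arbitrary functions at the leaves.

\begin{lem}\label{lem:det}
Let $0\le\theta\le1$, and suppose that each leaf $l$ of $\T$ carries a function of $Y$ norm at most $4^{k_l}$. Suppose that, at each internal vertex, at most one of the $m$ subtrees rooted at its children is not $\theta$-good. Then
\[
\norm{\Phi_\T}_Y\le2^{-\theta\kappa(\T)+6|\T|_\nu}.
\]
\end{lem}

\begin{proof}
We prove by induction that every subtree $\Sub$ satisfies
\[
\norm{\Phi_\Sub}_E\le2^{-\theta\kappa(\Sub)+3|\Sub|_\nu},\qquad\norm{\Phi_\Sub}_Y\le2^{-\theta\kappa(\Sub)+6|\Sub|_\nu}.
\]
This is clear for a leaf. Let $\Sub_1,\dots,\Sub_m$ be the subtrees at the children of the root of $\Sub$. The first bound follows from \eqref{tame}, with the possibly exceptional subtree in $E$. The second follows from \eqref{int}, because
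\[
(3\eta+6(1-\eta))\sum_i|\Sub_i|_\nu\le6(1-\eta/2)m^{1-1/\nu}|\Sub|_\nu\le6|\Sub|_\nu .\qedhere
\]
\end{proof}

Given a tree and a number $h$, we call a leaf \emph{high} if $k_l\ge h$, and \emph{low} otherwise. We write $i$ for the number of high leaves, and
\[
\kappa_+:=\sum_{k_l\ge h}k_l,\qquad\kappa_-:=\sum_{k_l<h}k_l,\qquad\mathcal E:=i^{1-1/\nu}\Big(\sum_{k_l<h}k_l^\nu\Big)^{1/\nu}.
\]

\begin{lem}\label{lem:level}
For each $\delta>0$ there is $\eps\in(0,1)$ such that every tree $\T$, with $\kappa=\kappa(\T)$, satisfies one of the following:
\begin{itemize}
\item[(A)] $|\T|_\nu\le\kappa^{1-\eps}$;
\item[(B)] there is $h\ge\sqrt\kappa$ for which $i\ge1$ and $\mathcal E\le\delta\kappa_+$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $0<\alpha<\nu-1$ with $\alpha/(\nu-1-\alpha)\le\delta^\nu$. Let $M(t):=\sum_{k_l\ge t}k_l$, and let $h$ maximize $t^\alpha M(t)$ over $t>0$. The maximum is attained at one of the $k_l$, so $i\ge1$.

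If $h<\sqrt\kappa$, then $k_{\max}^{1+\alpha}\le h^\alpha M(h)\le\kappa^{1+\alpha/2}$. Since $|\T|_\nu\le\kappa^{1/\nu}k_{\max}^{1-1/\nu}$, this gives (A).

Suppose $h\ge\sqrt\kappa$. We have $M(th)\le t^{-\alpha}M(h)$ and $M(h)=\kappa_+$. Hence
\[
\sum_{k_l<h}k_l\Big(\frac{k_l}h\Big)^{\nu-1}=(\nu-1)\int_0^1t^{\nu-2}\big(M(th)-M(h)\big)\,dt\le\frac{\alpha\,\kappa_+}{\nu-1-\alpha}.
\]
Since $ih\le\kappa_+$, we get $\mathcal E^\nu\le\delta^\nu\kappa_+^\nu$, which is (B).
\end{proof}

\subsection{The conditional estimate}

\begin{lem}\label{lem:cond}
There is $C_1$ with the following property. Let $\T$ and $h$ be such that $i\ge1$, and let $0\le\theta\le1$. Let $\G$ be the event that $\norm{\zeta_k}_Y\le4^k$ for all $k<h$ and that every subtree of $\T$ without high leaves is $\theta$-good. Then for $q\ge r$
\[
\norm{1_\G\Phi_\T}_{L^q(\Omega;X)}\le\Big(\frac{C_1i^3\sqrt q}R\Big)^i2^{-\theta\kappa_--\eta\kappa_++C_1\mathcal E}.
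\]
\end{lem}

\begin{proof}
The event $\G$ depends only on the $g_n$ with $n\in A_k$, $k<h$. Fix these variables so that $\G$ holds. Number the high leaves $1,\dots,i$. Then
\[
\Phi_\T=R^{-i}\sum_{n_l\in A_{k_l}}F(\bn)\prod_{l=1}^ia_{n_l}g^{(l)}_{n_l},
\]
where $F(\bn)$ is obtained by placing $e_{n_l}$ at the high leaf $l$. Here $g^{(l)}$ is $g$ or $\overline g$ according to the parity of the depth of $l$. We apply Lemma \ref{lem:chaos}, embedding $X$ in $\mathcal B$ by $u\mapsto(u,\Lambda u)$.

Let $F_v$ be the function at the vertex $v$ in the construction of $F(\bn)$. For internal $v$ put
\[
H_v:=\norm{F_v}_Y\Big/\prod_{c\text{ child of }v}\norm{F_c}_Y ,
\]
with $H_v:=0$ if the denominator vanishes. By \eqref{YY}, $H_v\le1$.

\medskip\noindent\textbf{Step 1:} the low leaves.
Let $\V$ be a set of at most $i$ internal vertices, each with a high leaf below it. We claim that
\begin{equation}\label{cut}
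\norm{F(\bn)}_Y\le2^{-\theta\kappa_-+18m\mathcal E}\prod_{v\in\V}H_v .
\end{equation}
Mark the vertices of $\V$, the high leaves, and every vertex that has two children whose subtrees contain high leaves. At most $2i$ internal vertices are marked. Let $c$ be the root or a child of a marked vertex. Let $\T_c$ be the subtree at $c$ with all strict descendants of its marked vertices deleted. There are at most $3mi$ such pieces. Each low leaf, and each marked vertex, is a leaf of exactly one piece.

A piece $\T_c$ contains at most one marked vertex $v$, since otherwise the lowest common ancestor of two of them would be marked. We may assume $F_v\ne0$. Give $v$ the level $0$ and the function $F_v/\norm{F_v}_Y$. Every subtree of $\T_c$ that does not contain $v$ is a subtree of $\T$ without high leaves, so it is $\theta$-good. Lemma \ref{lem:det} gives
\[
\norm{F_c}_Y\le2^{-\theta\kappa(\T_c)+6|\T_c|_\nu}\norm{F_v}_Y ,
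\]
where the last factor is absent if $\T_c$ has no marked vertex. Combine these bounds with the definition of $H_v$ at the marked internal vertices and with $\norm{e_n}_Y=1$. Since $\sum_c\kappa(\T_c)=\kappa_-$, and $\sum_c|\T_c|_\nu\le3m\mathcal E$ by H\"older's inequality, we obtain \eqref{cut}.

\medskip\noindent\textbf{Step 2:} the high leaves.
Fix a partition $\pi$ of the high leaves. We may assume that all leaves in a block $B$ have the same level $k_B$, since otherwise $\sum^\pi$ is empty. Call $B$ \emph{small} if $|B|\le2$. In this step we assume that no small block contains all the leaves of $\T$. We shall choose $\V$ so that
\begin{equation}\label{high}
\sum\nolimits^\pi\prod_{v\in\V}H_v^2\prod_{B\in\pi}a_{n_B}^{2\max(1,|B|-1)}\le C^i2^{-2\eta\kappa_+}.
\end{equation}
If $|B|\ge3$, then $a_{n_B}^{2(|B|-1)}\le a_{n_B}^22^{-2|B|k_B/3}$. As $\eta\le1/3$, these blocks give their share of the right side.

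Order the internal vertices so that descendants precede ancestors. For a small block $B$, let $v(B)$ be the first vertex which has below it both a leaf in $B$ and a leaf not in $B$. The subtree at each child of $v(B)$ then has all its leaves in $B$ or none, and both kinds occur. Let $\V$ be the set of the vertices $v(B)$. For $v\in\V$ there are at most $m$ small blocks with $v(B)=v$. Let $B_v$ be one of them with the largest level.

Write $n=n_{B_v}$. Let $c_1$ be a child of $v$ whose leaves all lie in $B_v$, and $c_2$ a child with no leaf in $B_v$. Then $F_{c_1}$ is $e_n$ or, if $m=2$, possibly $\I'(e_n,e_n)$. So it is localized at $n$ or at $-2n$. The function $F_{c_2}$ does not depend on $n$. By \eqref{wt}, the $\ell^{p_1}$ norm of $H_v$ in the variable $n$ is therefore bounded, uniformly in the other indices. Now \eqref{gain} gives
\begin{equation}\label{onev}
\sum_{n\in A_{k_{B_v}}}a_n^2H_v^2\lesssim2^{-4k_{B_v}/p_1}\le\prod_{v(B)=v}2^{-2\eta|B|k_B}.
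\end{equation}

If $v'\in\V$ precedes $v$, then $v'$ has below it a leaf of $B_{v'}\ne B_v$. By the choice of $v=v(B_v)$, it has no leaf of $B_v$ below it. So $H_{v'}$ does not depend on $n_{B_v}$. We may therefore apply \eqref{onev} successively, starting from the last vertex of $\V$. We sum in the remaining indices by $\sum a_n^2\le1$. This proves \eqref{high}. Together with \eqref{cut} and Lemma \ref{lem:chaos}, it proves the lemma, except in the following case.

\medskip\noindent\textbf{Step 3:} $\T$ has at most two leaves, all high and of the same level $k$.
Suppose first that $\T$ is one leaf. Since $\Lambda\zeta_k=0$ and $r>4$, we get from \eqref{Kh}, Lemma \ref{lem:bil} and \eqref{gain}
\[
R\norm{\zeta_k}_{L^q(\Omega;X)}\lesssim\sqrt q\Big(\sum_{n,n'\in A_k}a_n^2a_{n'}^2\norm{e_ne_{n'}}_{r/2}^2\Big)^{1/4}\lesssim\sqrt q\,2^{-k/p_1}.
\]

If $\T$ has two leaves, then $m=2$. The terms with $n_1\ne n_2$ are covered by Steps 1 and 2. The diagonal terms contain the functions $\I'(e_n,e_n)$, which are localized at $-2n$. For functions $f_n$ localized at distinct points we have $\norm{\sum f_n}_b\lesssim(\sum\norm{f_n}_b^{b'})^{1/b'}$ for $2\le b\le\infty$, by interpolation between $b=2$ and $b=\infty$. Using this with $b=r$ and $b=\rho$, and then Minkowski's inequality, we obtain
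\[
\Big\|\sum_{n\in A_k}\overline{g_n}^2a_n^2\I'(e_n,e_n)\Big\|_{L^q(\Omega;X)}\lesssim q\Big(\sum_{n\in A_k}a_n^{2r'}\Big)^{1/r'}\le q\,2^{-2k/r}.
\]
Since $\eta\le1/p_1\le1/r$, both bounds are sufficient.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

Let $\eps$ be given by Lemma \ref{lem:level} with $\delta=\eta/(4C_1)$. The function
\[
\theta(\kappa):=\frac\eta8\big(1+\kappa^{-\eps/2}\big),\qquad\kappa\ge1,
\]
is decreasing and takes values in $[\eta/8,\eta/4]$. Fix $\kappa_0\ge r$ so large that for $\kappa>\kappa_0$
\begin{equation}\label{k0}
\big(\theta(\kappa/2)-\theta(\kappa)\big)\kappa\ge6\kappa^{1-\eps},\qquad C_1\kappa^{7/2}2^{-\eta\sqrt\kappa/2}\le\tfrac12 .
\end{equation}

We remove two exceptional sets. First, by the subgaussian tail bound and $\#A_k\le4^k$, outside a set of probability $Ce^{-cR^2}$ we have $|g_n|\le8^{-\kappa_0}R2^k$ for all $k$ and all $n\in A_k$. Then
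\begin{equation}\label{leaf}
\norm{\zeta_k}_Y\le8^{-\kappa_0}4^k\qquad(k\ge1).
\end{equation}

Second, let $\T$ satisfy (B) with $\kappa=\kappa(\T)>\kappa_0$, and fix a corresponding $h$. Apply Lemma \ref{lem:cond} with $\theta=\theta(\kappa)$ and $q=R^2\kappa$, and call the event there $\G_\T$. Since $i\le\kappa$, $C_1\mathcal E\le\eta\kappa_+/4$ and $\kappa_+\ge i\sqrt\kappa$, we get from \eqref{k0}
\[
\norm{1_{\G_\T}\Phi_\T}_{L^q(\Omega;X)}\le(C_1\kappa^{7/2})^i2^{-\theta(\kappa)\kappa-\eta\kappa_+/2}\le\tfrac12\,2^{-\theta(\kappa)\kappa}.
\]
By Chebyshev's inequality, the probability that $\G_\T$ holds and $\T$ is not $\theta(\kappa)$-good is at most $2^{-R^2\kappa}$. We remove these events for all such trees. Their total probability is at most $\sum_\kappa C^\kappa2^{-R^2\kappa}\lesssim2^{-R^2}$ for large $R$.

We claim that on the remaining set every tree $\T$ is $\theta(\kappa)$-good, where $\kappa=\kappa(\T)$. We argue by induction on $\kappa$.

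\medskip\noindent\textbf{Case 1:} $\kappa\le\kappa_0$. By \eqref{YY} and \eqref{leaf}, $\norm{\Phi_\T}_X\le8^{-\kappa_0}4^\kappa\le2^{-\kappa}$.

\medskip\noindent\textbf{Case 2:} $\kappa>\kappa_0$ and (A) holds. At each internal vertex, at most one of the subtrees $\Sub$ at its children has $\kappa(\Sub)>\kappa/2$. The others are $\theta(\kappa/2)$-good by induction. Lemma \ref{lem:det} and \eqref{k0} give
\[
\norm{\Phi_\T}_X\le2^{-\theta(\kappa/2)\kappa+6\kappa^{1-\eps}}\le2^{-\theta(\kappa)\kappa}.
\]

\noindent\textbf{Case 3:} $\kappa>\kappa_0$ and (B) holds. A subtree $\Sub$ without high leaves has $\kappa(\Sub)<\kappa$, so it is $\theta(\kappa)$-good by induction. Thus $\G_\T$ holds. Since we are outside the removed event, $\T$ is $\theta(\kappa)$-good.

\medskip
This proves the claim. A tree with $j$ leaves has $(j-1)/(m-1)$ internal vertices, so \eqref{YY} and \eqref{leaf} give $\norm{\Phi_\T}_Y\le\lambda^{(j-1)/(m-1)}4^{\kappa(\T)}$. With the claim and $\vartheta=\eta/64$, this yields
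\[
\norm{\Phi_\T}_X^{1-\vartheta}\norm{\Phi_\T}_Y^\vartheta\le\lambda^{\vartheta(j-1)/(m-1)}2^{-\eta\kappa(\T)/16}.
\]
The sum of $2^{-\eta\kappa(\T)/16}$ over all trees with $j$ leaves is at most $C^j$.

It remains to identify the sum of the trees. Let $z_j^{(K)}$ be the Picard terms generated by $R\sum_{k\le K}\zeta_k$. Then $z_j^{(K)}$ is $R^jC_0^{(j-1)/(m-1)}$ times the sum of $\Phi_\T$ over the trees with $j$ leaves and all levels at most $K$. Hence it converges in $X$ as $K\to\infty$. Almost surely $\sum|g_n|^2a_n^2<\infty$, so $z_1^{(K)}\to z_1$ in $E$. By \eqref{tame} and induction on $j$, $z_j^{(K)}\to z_j$ in $E$. Therefore $\norm{z_j}_W\le(CR)^j\lambda^{\vartheta(j-1)/(m-1)}$. Replacing $R$ by $R/C$ completes the proof.\qed

\section{Proofs of the main results}\label{S:proof}

We begin with uniqueness, which is deterministic.

\begin{lem}\label{lem:uniq}
Let $J$ be an open interval, and let $u,\widetilde u\in C(J;L^2)\cap L^r_{\rm loc}(J;L^r)$ solve the equation in \eqref{NLS} in the sense of distributions. If they agree at one time, then they agree on $J$.
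\end{lem}

\begin{proof}
By translation and connectedness, it suffices to show that $u(0)=\widetilde u(0)$ implies $u=\widetilde u$ near $t=0$. Locally in time, both solutions lie in $L^b$ for $2\le b\le r$. Let $\chi\in C_0^\infty(J)$ equal $1$ near $0$. Then
\[
(i\partial_t+\Delta)(\chi u)=\partial(\chi\overline u^m)+i\chi'u,\qquad\chi u,\ \chi\overline u^m,\ \chi'u\in L^\rho .
\]
After a smooth cutoff to $\tau\lesssim1$, the multiplier $\Lambda$ is bounded on $L^\rho$. On $\tau\gtrsim1$, so are $\tau^{1/2}\sigma(\xi)/(\tau+|\xi|^2)$ and $\tau^{1/2}/(\tau+|\xi|^2)$. Hence $\chi u\in X$, and likewise $\chi\widetilde u\in X$.

Take $T$ so small that $\chi=1$ on $I$. The function $w:=-i\Gamma[1_I\partial(\overline{u^m-\widetilde u^m})]$ equals $u-\widetilde u$ on $I$, and is a free solution with $L^2$ data on each side of $I$. So $w\in L^p$, and $\Lambda w\in L^2$ by Lemma \ref{lem:lin}(i). Moreover, $w$ is a sum of $m$ terms $\I(w,u_2,\dots,u_m)$ with $u_l\in\{\chi u,\chi\widetilde u\}$. By \eqref{tame}, $w\in E$.

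Schwartz functions belong to $Y$ and are dense in $X$. For the density, first cut off smoothly to $\delta\le|\tau|\le1/\delta$. Then approximate the part with $\tau<0$ in $L^r$ and the part with $\tau>0$ in $L^r\cap L^\rho$, and apply slightly wider cutoffs. By \eqref{tame} and \eqref{EY}, the norm of $\I(\cdot,u_2,\dots,u_m)$ on $E$ therefore tends to $0$ as $T\to0$. So $w=0$ for small $T$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:LWP} and \ref{thm:GWP}]
Almost surely $\phi^\omega\in H^s$. Suppose that the conclusion of Proposition \ref{prop:main} holds with
\begin{equation}\label{small}
R\lambda^{\vartheta/(m-1)}\le c_s ,
\end{equation}
where $c_s\le1/2$ is a small constant. Then $\sum_j\norm{z_j}_W\le2R$. By Corollary \ref{cor:Es}, the sums $B_J:=\sum_{j\le J}\norm{z_j}_{E^s}$ are finite and satisfy
\[
B_J\le C\norm{\phi^\omega}_{H^s}+mC_s(2c_s)^{m-1}B_J .
\]
So $B_J\lesssim\norm{\phi^\omega}_{H^s}$ if $c_s$ is small. Thus $u:=\sum_jz_j$ converges absolutely in $E^s\cap X$, and $u=z_1+\I(u,\dots,u)$ by \eqref{tame}. Hence $u$ solves \eqref{NLS} on $I$. It is continuous in $L^2$ by Lemma \ref{lem:lin}. Since $S(-t)u(t)$ has bounded $2$-variation in $H^s$, it has one-sided limits in $H^s$ at every time and at $\pm\infty$. This gives continuity in $H^s$ and, for $T=\infty$, scattering. Uniqueness is Lemma \ref{lem:uniq}.

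For $T\le1$, take $R=c_sT^{-\gamma/2}$ with $\gamma:=2\vartheta/(\rho(m-1))$. This gives the probability in Theorem \ref{thm:LWP}, and the almost sure statement follows by letting $T\to0$.

For $T=\infty$, the choice $R=c_s$ gives the probability in Theorem \ref{thm:GWP}. Also, almost every $\omega$ satisfies the conclusion of Proposition \ref{prop:main} with $T=\infty$ for some $R\in\N$. Since $z_j[\eps\phi^\omega]=\eps^jz_j$, we can take $\eps(\omega)=c_s/R$.
\end{proof}

\begin{rmk}
Suppose that $\phi^\omega$ and $\widetilde\phi^\omega$ both satisfy the bounds of Proposition \ref{prop:main} with \eqref{small}. Corollary \ref{cor:Es} with $s=0$ then gives
\[
\norm{u-\widetilde u}_{L^\infty_tL^2_x}\lesssim\norm{\phi^\omega-\widetilde\phi^\omega}_{L^2}.
\]
This applies in particular to $\widetilde\phi=P_{\le N}\phi$, with exceptional probabilities that are uniform in $N$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
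By continuity and homogeneity there is $\xi_0\in\Z^d\setminus\{0\}$ with $\sigma(\xi_0)\sigma(-\xi_0)\ne0$. Let $n=N\xi_0$ with $N\in\N$ large. We first compute $z_{2m-1}$ for the data $e^{in\cdot x}f$, where $\widehat f$ is supported in $[0,1]^d$ and $\norm f_{L^2}=1$. Write $z=z_1$ and let $0<t\le1$.

In the Fourier representation of $z_m$, the time integral is that of $e^{it'\Theta}$, where $\xi=-\sum\xi_l$ and
\[
\Theta:=|\xi|^2+\sum_{l=1}^m|\xi_l|^2=m(m+1)|n|^2+O(N).
\]
Therefore
\[
z_m=-\frac{\sigma(-n)}{(m+1)|n|^2}\Big(\overline z^m-S(t)\big(\overline z^m(0)\big)\Big)+O_{L^\infty_tL^2_x}(N^{-2}).
\]
We have $z_{2m-1}=m\I(z_m,z,\dots,z)$ with $T=\infty$, and $\partial^*z=\overline{\sigma(n)}z+O_{L^\infty_tL^2_x}(1)$. Hence
\begin{equation}\label{asym}
\begin{aligned}
\lr{z_{2m-1}(t),z(t)}_{L^2}&=-im\int_0^t\!\!\int\overline{z_mz^{m-1}\partial^*z}\,dx\,dt'\\
&=\frac{im\,\sigma(\xi_0)\overline{\sigma(-\xi_0)}}{(m+1)|\xi_0|^2}\int_0^t\norm{S(t')f}_{L^{2m}}^{2m}\,dt'+O(N^{-1}).
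\end{aligned}
\end{equation}
Here we used Galilean invariance. The contribution of $S(t')(\overline z^m(0))$ carries the phase $e^{\pm it'\Theta}$, and so is $O(N^{-2})$.

Now fix one such $f$, and put
\[
N_k:=2^{k^2},\qquad\phi:=\sum_{k\ge1}N_k^{|s|/2}e^{iN_k\xi_0\cdot x}f\in H^s .
\]
The randomization of the $k$-th term is $\varphi_k:=N_k^{|s|/2}e^{iN_k\xi_0\cdot x}f_k$. Here $f_k$ has the law of $f^\omega$ and lies in the finite dimensional span of the $\Box_nf$. On the unit sphere of this span, the last integral in \eqref{asym} is bounded below by a positive constant depending on $t$. By the Borel--Cantelli lemma, almost surely $k^{-2}\le\norm{f_k}_{L^2}\le k$ for all large $k$. Thus $M_k:=\norm{\varphi_k}_{L^2}$ satisfies $\sum_{l<k}M_l=o(M_k)$.

For large $k$, the sum $\varphi_1+\dots+\varphi_k$ equals $P_{\le N}\phi^\omega$ for a suitable $N$. By \eqref{YY}, the terms of $z_{2m-1}[\varphi_1+\dots+\varphi_k]$ that involve some $\varphi_l$ with $l<k$ are $o(M_k^{2m-1})$ in $L^\infty_tL^2_x$. Pair with $S(t)\varphi_k$, whose $H^{-s}$ norm is $\lesssim N_k^{|s|}M_k$, and use \eqref{asym}. For each $t\in(0,1]$ and all large $k$, we obtain
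\[
\norm{z_{2m-1}[\varphi_1+\dots+\varphi_k](t)}_{H^s}\gtrsim_tN_k^{-|s|}M_k^{2m-1}\ge k^{-4m}N_k^{|s|/2}.
\]
The right side tends to infinity.
\end{proof}

\begin{rmk}
Theorems \ref{thm:LWP} and \ref{thm:GWP} also hold for $(i\partial_t+\Delta)u=\pm|u|^{m-1}u$ with odd $m>1+4/d$, now with $r:=(m-1)(d+2)/2$. Note that $r>p$ and $r\ge4$. Delete $\Lambda$ from the norms. The proof of Lemma \ref{lem:lin} for $G_1$ gives $\norm{\Gamma[1_IF]}_E\lesssim\norm F_{p'}$, and \eqref{tame} follows from H\"older's inequality. Since $mp'>p$, the proof of Lemma \ref{lem:bil} bounds $\norm{u_1\cdots u_m}_{p'}$ with a negative power of $\lr{\diam\{n_l\}}$. With the $L^1_tL^2_x$ bound, this gives Lemma \ref{lem:cube}. These estimates hold for every ordering of the arguments, and the rest of the proof is unchanged. For the cubic equation with $d\ge3$, this lowers the threshold of \cite{CFU} to $s\ge0$, without the higher regularity of the remainder obtained there.
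\end{rmk}

\end{document}
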